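\documentclass[12pt,reqno]{article}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\zb}{{\mathbb Z}}
\newcommand{\re}{{\mathbb R}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\te}{\theta}
\newcommand{\ve}{\varepsilon}
\newcommand{\st}[1]{\medskip\noindent{\bf #1}}

\begin{document}

\centerline{\huge\bf Markov and Lagrange spectra}
\medskip
\centerline{\huge\bf which are half-lines}
\vskip .3in
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\bf Abstract:} We show that Moreira's theorem on the continuity of Hausdorff dimension across the Markov and Lagrange spectra does not extend to the Teichm\"uller flow. In every sufficiently large genus $g$ we construct an orbit closure of translation surfaces whose Markov and Lagrange spectra are both equal to $[2\sqrt5\,(g-1)^2,+\infty)$. Thus Hall's ray begins at the Hurwitz constant, and the dimension function jumps from $0$ to $1$.

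\section{Introduction and statement of the results}

For an irrational number $\alpha$, let $k(\alpha)=\limsup_{q\to\infty}(q\|q\alpha\|)^{-1}$, where $\|\cdot\|$ is the distance to the nearest integer. The finite values of $k$ form the Lagrange spectrum $L$. The Markov spectrum $M\supset L$ consists of the finite values of $\sup_{v\in\zb^2\setminus\{0\}}|f(v)|^{-1}$, for real binary quadratic forms $f$ of discriminant $1$.

Both sets go through three regimes (see [CF]). They start at the Hurwitz constant $\sqrt5$, with Markov's discrete sequence converging to $3$. They end with a half-line, discovered by Hall [H], whose origin $4.5278\ldots$ was found by Freiman. In between they are fractal, and Moreira [Mo] proved that the transition is gradual: if $HD$ denotes Hausdorff dimension, then
$$d(t)=HD(L\cap(-\infty,t))=HD(M\cap(-\infty,t))$$
is a continuous function, which takes every value in $[0,1]$.

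These spectra describe the geodesic flow on the space of flat tori. Hubert, Marchese and Ulcigrai [HMU] extended the Lagrange spectrum to translation surfaces of any genus (see [W] for background). A {\it saddle connection} $\gamma$ of a translation surface is a straight segment between singular points, with no singular point in its interior. We write $(x_\gamma,y_\gamma)$ for its holonomy vector.

\st{Definition 1:} The {\it Lagrange value} and the {\it Markov value} of a translation surface $X$ are
$$\ell(X)=\limsup_{|y_\gamma|\to\infty}\frac{{\rm area}(X)}{|x_\gamma y_\gamma|},\qquad m(X)=\sup_\gamma\frac{{\rm area}(X)}{|x_\gamma y_\gamma|}.$$
We set $\ell(X)=+\infty$ if $X$ has a vertical saddle connection.

\st{Definition 2:} Let $\cN$ be the closure of a $GL^+(2,\re)$-orbit in a stratum of translation surfaces. Its {\it Lagrange spectrum} $L(\cN)$ and its {\it Markov spectrum} $M(\cN)$ are the sets of finite values of $\ell$ and of $m$ on $\cN$.

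\medskip
These sets have much in common with the classical ones. By [HMU], $L(\cN)$ is closed, the values of periodic orbits are dense in it, and it contains a half-line if $\cN$ contains a square-tiled surface. Half-lines exist for all Veech surfaces [AMU]. The minimum is isolated for interval exchanges on a given number of intervals [BD], and also in the genus two example studied in [HLMU]. Moreira's theorem itself has been extended to generic conservative horseshoes of dimension less than one [CMM]. (For discontinuities without the conservative assumption, see [V].) Since the Teichm\"uller flow preserves a natural volume on each orbit closure, one may expect Moreira's theorem to hold for $L(\cN)$. We prove that it does not: the first two regimes can disappear altogether.

\st{Theorem 1:} {\sl For every sufficiently large $g$, the principal stratum of genus $g$ contains an orbit closure $\cN$ such that
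$$L(\cN)=M(\cN)=[\,2\sqrt5\,(g-1)^2,+\infty).$$}

\st{Corollary:} {\sl For this orbit closure, the function $t\mapsto HD(L(\cN)\cap(-\infty,t))$ takes only the values $0$ and $1$, and is discontinuous. The minimum of $L(\cN)$ is not isolated.}

\medskip
We know of no earlier orbit closure whose Lagrange spectrum has been completely determined.

Theorem 1 is a case of a more general result. Let $n\ge2$ and let $S\subset(\zb/n\zb)^2$ have odd cardinality. Regard $S$ as a set of $n$-torsion points of a variable flat torus, and take a double cover branched over $S$ and over one more point $P$, which is free to move. The resulting surfaces form an orbit closure $\cN_S$, described in Section 2.

\st{Theorem 2:} {\sl Suppose that
$$S-S=(\zb/n\zb)^2\qquad\text{and}\qquad |S|\le10^{-18}\,\frac{n^2}{(\log_2n)^2}.\eqno(*)$$
Then $L(\cN_S)=M(\cN_S)=[\,2\sqrt5\,n^2,+\infty)$.}

\st{Remark:} Condition $(*)$ is typical over a wide range of densities. Put each element in $S$ independently with probability $p$, where $3\sqrt{\log n}/n\le p\le(\log n)^{-3}$, and add one more element if $|S|$ is even. For $v\ne0$ there are at least $n^2/3$ disjoint pairs $\{s,s+v\}$. So the first condition fails with probability at most $n^2(1-p^2)^{n^2/3}\le1/n$. The second holds with probability tending to $1$, by Markov's inequality. We have not tried to optimize the constant in $(*)$.

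\medskip
In the classical case the Hurwitz constant is attained only by the countably many numbers equivalent to the golden ratio. Here it is attained on a large set.

\st{Theorem 3:} {\sl Assume $(*)$. For a suitable torus, the set of positions of $P$ for which the cover $X$ satisfies $\ell(X)=m(X)=2\sqrt5\,n^2$ has Hausdorff dimension at least $2-1/\log_2n$.}

\medskip
The proofs exploit the fact that a small set can have a large difference set. The saddle connections between points of $S$ see all of $S-S$, so Hurwitz's theorem gives a large lower bound for $\ell(X)$, whatever the position of $P$. The saddle connections from $P$ to the other branch points see only the sparse set $S$. They define an inhomogeneous approximation problem whose own Hall's ray begins before that lower bound is reached.

Hall's rays in inhomogeneous approximation were found by Cusick, Moran and Pollington [CMP]. We need a ray with a prescribed origin, for an arbitrary sparse periodic set. Instead of using sums of Cantor sets, we obtain it by looking ahead over a block of scales, in the spirit of Peres and Schlag [PS], and then counting periodic points. The last step, a concatenation of periodic orbits, is the usual argument showing that Lagrange spectra are closed (see [CF], [HMU]).

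Our results mark a limit to the extension of [Mo]. They do not settle the questions which remain about the classical spectra, such as the monotonicity of the local dimension ([Mo], [EJM]) or Berstein's conjecture $[4.1,4.52]\subset L$ ([EMM], [Y]). They also leave the following questions open.

\medskip
{\bf 1)} Is the dimension function continuous when $\cN$ is a connected component of a stratum?

{\bf 2)} What is the least genus in which it can be discontinuous for some orbit closure?

\section{Double covers of tori}

Let $(e_1,e_2)$ be a positively oriented basis of $\re^2$. Let $\Gamma=\zb e_1+\zb e_2$, with covolume $c(\Gamma)$, and let
$$U=\{pe_1+qe_2\mid (p,q)\bmod n\in S\}.$$
Thus $U$ is a union of $|S|$ cosets of $n\Gamma$. Given $P\in\re^2\setminus U$, the set $B=U\cup(P+n\Gamma)$ projects to $|S|+1$ points of the torus $\re^2/n\Gamma$. This number is even, so there are four double covers $X$ of the torus branched exactly over these points. Each is a translation surface of area $2n^2c(\Gamma)$, with a simple zero over each branch point and no other singularity. Its genus is given by $2g-2=|S|+1$.

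The quadruples $(e_1,e_2,P,X)$ form a four-sheeted covering of the connected space of triples $(e_1,e_2,P)$. Choose a connected component of this covering, and let $\cN_S$ be its image in the principal stratum. Every triple is represented in $\cN_S$, and our results do not depend on the component chosen.

Loci of this kind are standard examples of orbit closures (see [W]), and we only recall why. The set $\cN_S$ is connected and $GL^+(2,\re)$-invariant, and its period coordinates are linear functions of $(e_1,e_2,P)$ with integer coefficients. It is also closed. Indeed, along a convergent sequence of surfaces the area is bounded and the distances between points of $B$ are bounded below. By Mahler's compactness criterion, a subsequence of the triples converges, up to changes of basis congruent to the identity modulo $n$ and translations of $P$ by $n\Gamma$. So $\cN_S$ is an affine invariant submanifold of complex dimension $3$, and hence an orbit closure.

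For $w=(w_1,w_2)\in\re^2$ we write $N(w)=|w_1w_2|$. We call $w$ {\it vertical} if $w_1=0$.

\st{Proposition 1.} {\it Suppose that $S-S=(\zb/n\zb)^2$, and let $\cD=(\Gamma\setminus\{0\})\cup(P-U)$. Then
$$m(X)=\sup_{w\in\cD}\frac{2n^2c(\Gamma)}{N(w)}.$$
If $\cD$ contains a vertical vector then $\ell(X)=+\infty$. Otherwise
$$\ell(X)=\limsup_{w\in\cD,\ |w_2|\to\infty}\frac{2n^2c(\Gamma)}{N(w)}.$$}

\st{Proof:} The singular set of $X$ is the full preimage of the branch set. So the holonomies of saddle connections are the vectors of the segments of $\re^2$ which have their endpoints in $B$ and no point of $B$ in their interior. Since $U-U=\Gamma$, the nonzero differences of points of $B$ form the set $\cD\cup(-\cD)$. Hence every holonomy belongs to this set, and for each $w\in\cD$ there is a holonomy $w'=\lambda w$ with $0<\lambda\le1$. This proves the first two assertions and the inequality $\le$ in the third.

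For the reverse inequality, take a sequence of vectors $w\in\cD$ with $|w_2|\to\infty$ and $N(w)$ bounded. The first coordinates of the corresponding vectors $w'$ are nonzero and tend to $0$. Since $\cD$ is locally finite, $|w_2'|\to\infty$. As $N(w')\le N(w)$, the result follows. \qed

\st{Corollary 1.} {\it If $S-S=(\zb/n\zb)^2$, then $m(X)\ge\ell(X)\ge2\sqrt5\,n^2$ for every $X\in\cN_S$.}

\st{Proof:} We may suppose that $\cD$ contains no vertical vector. The first coordinate of $w=pe_1+qe_2$ is then $\kappa(q\alpha-p)$, for some $\kappa\ne0$ and some irrational $\alpha$. When it is bounded, $|w_2|=|q|\,c(\Gamma)/|\kappa|+O(1)$. Proposition 1 and Hurwitz's theorem give $\ell(X)\ge2n^2k(\alpha)\ge2\sqrt5\,n^2$. \qed

\st{Remark:} If $P\in\Gamma\setminus U$, then $\cD=\Gamma\setminus\{0\}$. So the orbit closures of Theorem 2 contain closed orbits whose spectra are exactly $2n^2L$ and $2n^2M$. Letting a single branch point move fills all the gaps of these sets and leaves their minimum unchanged.

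\section{Avoiding a sparse family of obstacles}

Fix a compact interval $I_0$ and an integer $R\ge2$, and put $\eta=10^{-3}$, $\ve=10^{-4}$. The {\it children} of an interval are the $R$ closed intervals of equal length into which it divides. The {\it descendants} of $I_0$ are $I_0$ itself, its children, their children, and so on.

Suppose that we are given a family of subsets of $I_0$, called {\it obstacles}, and that each has been assigned a positive number, called its {\it size}. We use the following terms.
\begin{itemize}
\item A descendant $I$ is {\it hit} if it meets an obstacle of size at least $|I|$.
\item A descendant is {\it good} if at most $\eta R$ of its children are hit.
\item The family is {\it sparse} if, for every descendant $I$, at most $\ve R^2$ of the grandchildren of $I$ meet an obstacle with size in $[\,|I|/R^2,|I|/R)$.
\end{itemize}

\st{Lemma 1.} {\it Suppose that the family is sparse and that $I$ is good. Then:

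i) at least $R/2$ children of $I$ are good and not hit;

ii) at most $(\eta+2\ve)R^3$ descendants of $I$ of length $|I|/R^3$ are hit.}

\st{Proof:} If a child $J$ of $I$ is neither hit nor good, then more than $\eta R$ of its children meet an obstacle with size in $[\,|J|/R,|J|)$. By sparseness there are at most $\ve R/\eta=R/10$ such children $J$. At most $\eta R$ children are hit, and i) follows.

For ii), divide the obstacles of size at least $|I|/R^3$ into three classes: those of size at least $|I|/R$, those with size in $[\,|I|/R^2,|I|/R)$, and the rest. The first class meets at most $\eta R^3$ of the intervals in question, because $I$ is good. Each of the other two meets at most $\ve R^3$ of them, by sparseness applied to $I$ and to its children. \qed

\medskip
If the family is sparse and $I_0$ is good, we let $K$ be the set of points which belong to an infinite chain $I_0\supset I_1\supset I_2\supset\cdots$, where each $I_{j+1}$ is a child of $I_j$ that is good and not hit. No point of $K$ belongs to an obstacle. Let $J$ be a child of $I_0$ which is good and not hit. Lemma 1 and the mass distribution principle (see [Fa]) give
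\begin{equation}\label{dim}
HD(K\cap J)\ge\frac{\log(R/2)}{\log R}=1-\frac1{\log_2R}.
\end{equation}

\section{Inhomogeneous minima on the golden torus}

From now on we assume $(*)$. Translating $S$ does not change the family of surfaces, so we suppose that $0\in S$. We put $\rho=|S|/n^2$. Then
\begin{equation}\label{rho}
\sqrt\rho\,\log_2n\le10^{-9},
\end{equation}
and in particular $n\ge10^9$.

Let $\varphi=(1+\sqrt5)/2$, and let $\cO=\{(\xi,\xi')\mid\xi\in\zb[\varphi]\}\subset\re^2$, where $\xi'$ is the Galois conjugate of $\xi$. This lattice has covolume $\sqrt5$. We have $N\ge1$ on $\cO\setminus\{0\}$, with equality at the units. We take $\Gamma=\cO$. The set $U\subset\cO$ still depends on a basis of $\cO$, which will be chosen in Lemma 2. For $P\in\re^2$ define
$$\nu(P)=\inf_{v\in U}N(P-v),\qquad \nu_\infty(P)=\liminf_{v\in U,\ |v_2|\to\infty}N(P-v).$$
Proposition 1 gives
\begin{equation}\label{values}
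m(X)=\frac{2\sqrt5\,n^2}{\min\{1,\nu(P)\}},\qquad \ell(X)=\frac{2\sqrt5\,n^2}{\min\{1,\nu_\infty(P)\}},
\end{equation}
the second formula being valid when $P-U$ contains no vertical vector.

Choose a power $\omega>1$ of $\varphi^2$ which is congruent to $1$ modulo $n\zb[\varphi]$, and let $A(x,y)=(\omega x,\omega^{-1}y)$. The map $A$ preserves $N$ and each coset of $n\cO$ in $\cO$. So it preserves $U$ and induces a hyperbolic automorphism of $\re^2/n\cO$. We call $Z\in\re^2$ {\it periodic} if $A^rZ-Z\in n\cO$ for some $r\ge1$.

Fix $\te\in(0,1]$. We want to realize $\te$ as a value of $\nu$ and of $\nu_\infty$. Put
$$\tau=\sqrt\te,\qquad I_0=[\tau,2\tau],\qquad R=\lceil n^2/\te\rceil,\qquad h(x)=\te/x.$$
The map $h$ sends $I_0$ onto $[\tau/2,\tau]$, and $1/4\le|h'|\le1$ on $I_0$. To $v=(a,b)\in\cO$ we attach up to two sets:
\begin{align*}
H_v&=\{x\in I_0\mid |x-a|<4\te/|b|\},&&\text{of size }8\te/|b|,&&\text{if }|b|\ge4;\\
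V_v&=\{x\in I_0\mid |h(x)-b|<4\te/|a|\},&&\text{of size }8\te/|a|,&&\text{if }|a|\ge4.
\end{align*}
The obstacles are the sets attached to the points of $U$.

\st{Lemma 2.} {\it There is a positively oriented basis of $\cO$ for which the family of obstacles is sparse, $I_0$ is good, and $U\cap(-4,4)^2=\{0\}$.}

\medskip
The proof consists of lattice point estimates, and is given in Section 6. We fix such a basis, and let $K\subset I_0$ be the set defined in Section 3.

The obstacles were chosen to have the following property. If $v\in U\setminus\{0\}$, and if $x,\tilde x\in I_0$ belong to no obstacle attached to $v$, then
\begin{equation}\label{avoid}
N\big((x,h(\tilde x))-v\big)\ge2\te.
\end{equation}
Indeed, write $v=(a,b)$. By Lemma 2, $|a|\ge4$ or $|b|\ge4$, while $x$ and $h(\tilde x)$ lie in $(0,2]$. If $|b|\ge4$, then $|x-a|\ge4\te/|b|$ and $|h(\tilde x)-b|\ge|b|/2$. The other case is symmetric.

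\st{Lemma 3.} {\it Let $x^*\in K$ and $P^*=(x^*,h(x^*))$. Then $\nu(P^*)=\te$, and $P^*$ is a limit of periodic points $Z$ which satisfy $\nu(Z)=N(Z)$.}

\st{Proof:} The first assertion follows from \eqref{avoid}, since $0\in U$ and $N(P^*)=\te$.

Let $r$ be a large integer, $W=\omega^r$ and $\sigma=4\tau/\sqrt W$. The points fixed by $A^r$ modulo $n\cO$ form the lattice $\Pi=(A^r-{\rm Id})^{-1}(n\cO)$. It is the image of $\cO$ under a diagonal map whose determinant has absolute value
$$\delta=\frac{n^2W}{(W-1)^2}\le\frac{4n^2}W.$$
In a chain of good intervals containing $x^*$, choose the interval $I$ whose length $l$ satisfies $R^2\sigma<l\le R^3\sigma$. Then
\begin{equation}\label{area}
\frac{l^2}{R^3}>R\sigma^2=\frac{16\te R}W\ge\delta.
\end{equation}

The rectangle $I\times h(I)$ has area at least $l^2/4$. By Lemma A2 of the appendix, it contains at least $l^2/(48\delta)-1$ points of $\Pi$. For each descendant $J$ of $I$ which has length $l/R^3$ and is hit, remove the strips $J\times h(I)$ and $I\times h(J)$. Each strip has area at most $l^2/R^3$. By Lemma A1 and \eqref{area}, it contains at most $2l^2/(R^3\delta)$ points of $\Pi$. So, by Lemma 1, the number of points removed is at most
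$$4(\eta+2\ve)\,l^2/\delta<l^2/(200\delta).$$
Since $l^2/\delta\ge R^3>100$, some point $Z=(x,h(\tilde x))\in\Pi$ remains. As $l/R^3\le\sigma$, the points $x,\tilde x\in I$ belong to no obstacle of size at least $\sigma$. By \eqref{avoid},
\begin{equation}\label{box}
N(Z-v)\ge2\te\quad\text{for all }v\in U\setminus\{0\}\text{ with }|v_1|,|v_2|\le2\tau\sqrt W.
\end{equation}

Now let $w\in Z-U$ satisfy $N(w)<2\te$. The set $Z-U$ is invariant under $A^r$. Applying a power of $A^r$, which does not change $N(w)$, we may suppose that $|w_1|,|w_2|\le\sqrt{2\te W}$. (If $N(w)\ne0$, bring $|w_1/w_2|$ into $[W^{-1},W]$. If $N(w)=0$, this is clear.) For large $r$, the coordinates of $v=Z-w$ are then at most $2+\sqrt{2\te W}\le2\tau\sqrt W$ in absolute value. By \eqref{box} we have $v=0$, so $N(w)=N(Z)$. Hence
$$\min\{2\te,N(Z)\}\le\nu(Z)\le N(Z).$$
When $r\to\infty$ we have $l\to0$, so $Z\to P^*$ and $N(Z)\to\te$. Thus $\nu(Z)=N(Z)$ for large $r$. \qed

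\st{Lemma 4.} {\it There is $P\in\re^2$ such that $P-U$ contains no vertical vector and $\nu_\infty(P)=\te$.}

\st{Proof:} We first express $\nu_\infty$ in terms of a continuous function on the torus. Let $\psi(y)$ be the distance from $\log|y|$ to $[0,\log\omega]$, with $\psi(0)=+\infty$. The function $G(w)=N(w)+\psi(w_2)$ is continuous with values in $[0,+\infty]$, and its sublevel sets are compact. So $F(Z)=\min_{v\in U}G(Z-v)$ is a continuous real function on $\re^2/n\cO$. Since $A$ preserves $U$ and $N$,
$$F(A^jZ)=\min_{w\in Z-U}\big(N(w)+\psi(\omega^{-j}w_2)\big).$$
As $F$ is bounded, the minimum is attained at a vector with $|w_2|$ comparable to $\omega^j$. Conversely, for each $w$ with $w_2\ne0$ there is an integer $j$ with $\psi(\omega^{-j}w_2)=0$. It follows that
\begin{equation}\label{F}
\nu_\infty(Z)=\liminf_{j\to+\infty}F(A^jZ),\qquad\text{and}\qquad\nu(Z)=\inf_{j\in\zb}F(A^jZ)\ \text{ if }\nu(Z)>0.
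\end{equation}

By Lemma 3 there are periodic points $Z_i=(x_i,y_i)\to P^*$, of periods $r_i$, such that $0<\nu(Z_i)\to\te$ and $|Z_{i+1}-Z_i|\le2^{-i}$. Put $T_0=0$, $T_i=r_1+\dots+r_i$ and
$$P=Z_1+\Big(\sum_{s\ge1}\omega^{-T_s}(x_{s+1}-x_s),\ 0\Big).$$
Induction on $i$ shows that, for $T_{i-1}\le j\le T_i$, the vector $A^jP-A^{j-T_{i-1}}Z_i$ is congruent modulo $n\cO$ to
$$\Big(\sum_{s\ge i}\omega^{j-T_s}(x_{s+1}-x_s),\ -\sum_{s<i}\omega^{T_s-j}(y_{s+1}-y_s)\Big).$$
Since $\omega>2$, both coordinates are at most $i\,2^{1-i}$ in absolute value. So the orbit of $P$ follows one full period of each $Z_i$ in turn, with an error tending to zero. By \eqref{F} and the uniform continuity of $F$, we get $\nu_\infty(P)=\lim\nu(Z_i)=\te$.

Finally, if $P-v$ were vertical for some $v\in U$, the distance from $A^jP$ to $U$ would tend to zero. This is impossible, because $A^{T_i}P\to P^*$ modulo $n\cO$, and $P^*\notin U$ since $\nu(P^*)>0$. \qed

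\section{Proofs of the main results}

\noindent{\bf Proof of Theorem 2:} By Corollary 1, both spectra are contained in $[2\sqrt5\,n^2,+\infty)$. Let $t$ belong to this half-line, and put $\te=2\sqrt5\,n^2/t\in(0,1]$. Take the basis of $\cO$ given by Lemma 2. The points $P^*$ and $P$ of Lemmas 3 and 4 lie outside $U$, so they determine surfaces $X^*$ and $X$ in $\cN_S$. By \eqref{values}, $m(X^*)=t$ and $\ell(X)=t$. \qed

\st{Proof of Theorem 1:} Let $n=g-1$, and let $S$ be the union of the two coordinate axes of $(\zb/n\zb)^2$. Then $|S|=2n-1$ is odd, and the covers have genus $n+1=g$. Since $(a,b)=(a,0)-(0,-b)$, the first condition in $(*)$ holds. The second holds for large $n$. Apply Theorem 2. \qed

\st{Proof of Theorem 3:} Take $\te=1$, so that $R=n^2$, and the basis given by Lemma 2. By Lemma 1, there are two children $\tilde J$ and $J$ of $I_0$ which are good and not hit, with $\tilde J$ to the left of $J$. Let $P=(x,1/\tilde x)$, where $x\in K\cap J$ and $\tilde x\in K\cap\tilde J$. Then $N(P)=x/\tilde x\ge1$, and so $\nu(P)\ge1$ by \eqref{avoid}. From \eqref{values} and Corollary 1 we get $\ell(X)=m(X)=2\sqrt5\,n^2$.

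These points $P$ form the set $(K\cap J)\times h(K\cap\tilde J)$. The Hausdorff dimension of a product is at least the sum of the dimensions of its factors (see [Fa]). By \eqref{dim}, this set has dimension at least $2-2/\log_2R=2-1/\log_2n$. \qed

\section{Proof of Lemma 2}

We begin with two estimates. Since $R\le2n^2/\te$ and $\te\log_2(1/\te)\le1$, we have
\begin{equation}\label{log}
\te\log_2R\le2+2\log_2n\le4\log_2n.
\end{equation}
Each set $H_v$ or $V_v$ is an interval, possibly empty, whose length is at most four times its size. Consequently:
\begin{equation}\label{meet}
\begin{gathered}
\text{if its size lies in $[\sigma,2\sigma)$ and $l\le\sigma$, then it meets}\\
\text{at most $8\sigma/l+2\le10\sigma/l$ descendants of length $l$.}
\end{gathered}
\end{equation}

\st{The family is sparse for every basis.} Let $I$ be a descendant. Cover the range of sizes $[\,|I|/R^2,|I|/R)$ by at most $2\log_2R$ intervals $[\sigma,2\sigma)$ with $|I|/R^2\le\sigma<|I|/R$.

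If $H_v$ has size in $[\sigma,2\sigma)$ and meets $I$, then $v$ lies in a fixed rectangle of width $|I|+2\sigma\le3|I|$ and height $16\te/\sigma$. The same holds for $V_v$, with the coordinates exchanged, because $|h(I)|\le|I|$. Apply Lemma A1 to each of the $|S|$ cosets of $n\cO$ in $U$. The number of obstacles with size in $[\sigma,2\sigma)$ which meet $I$ is at most
$$2|S|\Big(1+\frac{48\te|I|}{\sigma n^2}\Big)\le\frac{98\rho\te|I|}\sigma,$$
where we used $\te|I|/\sigma\ge\te R\ge n^2$. By \eqref{meet}, these obstacles meet at most $980\rho\te R^2$ grandchildren of $I$. Summing over $\sigma$, and using \eqref{log} and \eqref{rho}, we get a total of at most
$$7840\,\rho\,(\log_2n)R^2\le\ve R^2.$$

\st{The interval $I_0$ is good for most bases.} For $v\in\cO$, consider those sets attached to $v$ which have size at least $\tau/R$. Let $u(v)$ be the number of children of $I_0$ which meet one of them. This number does not depend on the basis, and $u(0)=0$. At most $\sum_{v\in U}u(v)$ children of $I_0$ are hit. We claim that, for every positive integer $d$,
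\begin{equation}\label{sum}
\sum_{v\in d\cO}u(v)\le15360\,R\,\frac{\log_2n}{d^2}.
\end{equation}

All sizes are at most $2\te\le2\tau$. Cover $[\tau/R,2\tau]$ by at most $2+\log_2R\le2\log_2R$ intervals $[\sigma,2\sigma)$ with $\sigma\ge\tau/R$. If $H_v$ is nonempty and has size in $[\sigma,2\sigma)$, then $|v_1|\le3\tau$ and $|v_2|\le8\te/\sigma$. This rectangle contains the origin. By Lemma A1, it therefore contains at most $96\te\tau/(\sigma d^2)$ {\it nonzero} points of $d\cO$. The same bound holds for the sets $V_v$. By \eqref{meet}, each of these sets meets at most $10\sigma R/\tau$ children. So each $\sigma$ contributes at most $1920\,\te R/d^2$ to the sum, and \eqref{sum} follows from \eqref{log}.

Now choose the basis at random. The group $SL(2,\zb)$ acts simply transitively on the positively oriented bases of $\cO$, and it maps onto $SL(2,\zb/n\zb)$. The set $U$ depends only on the class of the basis modulo $n$. We give all these classes the same probability.

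For $v\in\cO$, let $d=d(v)$ be the largest divisor of $n$ such that $v\in d\cO$. The coordinates of $v$ modulo $n$ are uniformly distributed over the elements of order $n/d$ in $(\zb/n\zb)^2$, since $SL(2,\zb/n\zb)$ acts transitively on these elements. Their number is
$$\Big(\frac nd\Big)^2\prod_{p\mid n/d}(1-p^{-2})\ge\frac{n^2}{2d^2},$$
the product being over primes. So the probability that $v\in U$ is at most $\min\{1,2\rho d^2\}$. Splitting the sum at $d=\rho^{-1/2}$, we find that
$$\sum_{d\ge1}\frac{\min\{1,2\rho d^2\}}{d^2}\le4\sqrt\rho.$$
By \eqref{sum} and \eqref{rho}, the expected number of hit children of $I_0$ is at most
$$61440\,\sqrt\rho\,(\log_2n)R<\eta R/10.$$
By Markov's inequality, $I_0$ is good with probability at least $9/10$.

\st{For most bases there are no short vectors.} By Lemma A1, the square $(-4,4)^2$ contains at most $64$ nonzero points $v$ of $\cO$. Each satisfies $d(v)^2\le N(v)<16$. The probability that one of them belongs to $U$ is thus at most $64\cdot32\rho<1/10$.

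\medskip
Hence some basis has all three properties. \qed

\section{Appendix: Counting points of the golden lattice}

All rectangles are closed and have sides parallel to the axes. Diagonal maps preserve such rectangles. So the two lemmas below (the first with $d=1$) also apply to the image of $\cO$ under a diagonal map of determinant $\pm\delta$, with $V/\delta$ in place of $V$.

\st{Lemma A1.} {\it Let $d$ be a positive integer. A rectangle of area $V$ contains at most $1+V/d^2$ points of any translate of $d\cO$.}

\st{Proof:} Two distinct points of the translate differ by a vector $w$ with $N(w)\ge d^2$. So they cannot both lie in a rectangle of area less than $d^2$. The given rectangle is a union of $1+\lfloor V/d^2\rfloor$ such rectangles. \qed

\st{Lemma A2.} {\it A rectangle of area $V$ contains at least $\lfloor V/12\rfloor$ points of $\cO$.}

\st{Proof:} By subdivision, it is enough to show that a rectangle of area at least $12$ has a point of $\cO$ in its interior. The map $(x,y)\mapsto(\varphi x,-\varphi^{-1}y)$ preserves $\cO$. Applying a power of it, we may suppose that the ratio of the sides lies in $[\varphi^{-1},\varphi]$. Since $12>\varphi^5$, both sides are then longer than $\varphi^2$.

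The fundamental parallelogram of $\cO$ spanned by $(1,1)$ and $(\varphi,-\varphi^{-1})$ has width $\varphi^2$ and height $\varphi$. So the interior of the rectangle contains a translate of this parallelogram, and hence a point of $\cO$. \qed

\vskip .3in
\noindent{\bf References}
\medskip

[AMU] Artigiani, M., Marchese, L. and Ulcigrai, C. - The Lagrange spectrum of a Veech surface has a Hall ray - Groups Geom. Dyn. v. 10, p. 1287-1337, 2016.

[BD] Boshernitzan, M. and Delecroix, V. - From a packing problem to quantitative recurrence in $[0,1]$ and the Lagrange spectra of interval exchanges - Discrete Analysis, 2017.

[CMM] Cerqueira, A., Matheus, C. and Moreira, C.G. - Continuity of Hausdorff dimension across generic dynamical Lagrange and Markov spectra - J. Mod. Dyn. v. 12, p. 151-174, 2018.

[CF] Cusick, T. and Flahive, M. - The Markoff and Lagrange spectra - Mathematical Surveys and Monographs, n. 30, AMS, 1989.

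[CMP] Cusick, T., Moran, W. and Pollington, A. - Hall's ray in inhomogeneous Diophantine approximation - J. Austral. Math. Soc. Ser. A v. 60, p. 42-50, 1996.

[EJM] Erazo, H., Jeffreys, L. and Moreira, C.G. - On the classical Lagrange and Markov spectra: new results on the local dimension and the geometry of the difference set - arXiv:2405.20581.

[EMM] Erazo, H., Matheus, C. and Moreira, C.G. - Boundary of the Lagrange and Markov spectra near Hall's ray - arXiv:2611.27731.

[Fa] Falconer, K. - Fractal geometry: mathematical foundations and applications - Wiley, 1990.

[H] Hall, M. - On the sum and product of continued fractions - Annals of Math. v. 48, p. 966-993, 1947.

[HLMU] Hubert, P., Leli\`evre, S., Marchese, L. and Ulcigrai, C. - The Lagrange spectrum of some square-tiled surfaces - Israel J. Math. v. 225, p. 553-607, 2018.

[HMU] Hubert, P., Marchese, L. and Ulcigrai, C. - Lagrange spectra in Teichm\"uller dynamics via renormalization - Geom. Funct. Anal. v. 25, p. 180-255, 2015.

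[Mo] Moreira, C.G. - Geometric properties of the Markov and Lagrange spectra - Annals of Math. v. 188, p. 145-170, 2018.

[PS] Peres, Y. and Schlag, W. - Two Erd\H os problems on lacunary sequences: chromatic number and Diophantine approximation - Bull. London Math. Soc. v. 42, p. 295-300, 2010.

[V] Villamil, C.C.S. - On the discontinuities of Hausdorff dimension in generic dynamical Lagrange spectrum - arXiv:2403.18940.

[W] Wright, A. - Translation surfaces and their orbit closures: an introduction for a broad audience - EMS Surv. Math. Sci. v. 2, p. 63-108, 2015.

[Y] Yamada, K. - Intervals in the Lagrange and Markov spectra - arXiv:2612.39774.

\end{document}
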